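\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pt}{\partial_t}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\oin}{\omega_{\rm in}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Optimal amplitude for blow-up suppression]{The optimal order of the Couette amplitude for blow-up suppression in the Patlak--Keller--Segel system on $\R^2$}
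\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the amplitude $A$ at which the Couette flow $(Ay,0)$ prevents blow-up for all data of a given size in the parabolic-elliptic Patlak--Keller--Segel system on $\R^2$. Solutions of arbitrary mass are global if $A\ge 2\cdot10^4\|\nin\|_{L^2}^2$. The earlier condition of Chen, Wang and Yang involved the ninth power of a stronger norm $Y_{m,\epsilon}$. Conversely, we construct smooth solutions that blow up in finite time although $A$ is a fixed multiple of $\|\nin\|_{Y_{m,\epsilon}}^2$. The exponent $2$ is therefore optimal in both norms. For the system coupled with the Navier--Stokes equations we prove global existence if $A\ge10^6(1+\|\nin\|_{L^2}^2+\|\oin\|_{L^2}^2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the Patlak--Keller--Segel (PKS) system on $\R^2$ in a Couette flow $(Ay,0)$ with $A>0$:
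\begin{equation}\label{PKS}
\begin{cases}
\pt n+Ay\px n-\Delta n=-\nabla\cdot(n\nabla c),\\
-\Delta c+\alpha c=n,\qquad n|_{t=0}=\nin\ge0.
\end{cases}
\end{equation}
Here $n$ is the cell density, $c$ is the concentration of the attractant, and $\alpha\ge0$ is its degradation rate. If $\alpha=0$, then $\nabla c$ is the gradient of the Newtonian potential of $n$. When the cells act on the fluid by buoyancy, the velocity is $(Ay,0)+u$. With $\omega=\py u_1-\px u_2$, one obtains the Patlak--Keller--Segel--Navier--Stokes (PKS--NS) system
\begin{equation}\label{PKSNS}
\begin{cases}
\pt n+Ay\px n+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\nabla c),\qquad -\Delta c+\alpha c=n,\\
\pt\omega+Ay\px\omega+u\cdot\nabla\omega-\Delta\omega=-\px n,\qquad u=(\py,-\px)\Delta^{-1}\omega.
\end{cases}
\end{equation}

\subsection{Developments}
For $A=\alpha=0$, the solution of \eqref{PKS} is global exactly when the mass $M=\|\nin\|_{L^1}$ is at most $8\pi$; see Blanchet--Dolbeault--Perthame \cite{BDP} and Wei \cite{Wei}. An ambient flow can change this.

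{\bf Prescribed flows.} Kiselev--Xu \cite{KX} removed the mass restriction on the torus by mixing flows. Bedrossian--He \cite{BH} did so by shear flows, and He \cite{He} treated the parabolic-parabolic model. Kong--Tawri \cite{KT} recently considered a stochastic Couette flow on $\mathbb T\times\R$. Without periodicity, He--Tadmor \cite{HT} reached all masses below $16\pi$ by a planar strain flow, and Deng--Shi--Wang \cite{DSW} used the Couette flow in $\R^3$.

{\bf Coupled flows.} Zeng--Zhang--Zi \cite{ZZZ} proved suppression for the PKS--NS system near the Couette flow on $\mathbb T\times\R$; see \cite{CCWZ} for recent work on the fully parabolic system. These problems are close to the stability theory of the Couette flow, for which we refer to Masmoudi--Zhao \cite{MZ} at low regularity, and to Arbon--Bedrossian \cite{AB} and Li--Liu--Zhao \cite{LLZ} on $\R^2$.

The work closest to ours is that of Chen--Wang--Yang \cite{CWY}. Let
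\[
\|f\|_{Y_{m,\epsilon}}=\|\langle D_x\rangle^m\langle D_x^{-1}\rangle^\epsilon f\|_{L^2}\ \ge\ \|f\|_{L^2}.
\]
For $0<\epsilon<\frac12<m$, with $\epsilon>\frac13$ if $\alpha=0$, they proved that the solution of \eqref{PKS} is global when $\nin\in L^1\cap L^\infty$ and
\begin{equation}\label{old}
A>\Lambda\big(\|\nin\|_{Y_{m,\epsilon}}^2+1\big)^{9/2}.
\end{equation}
For \eqref{PKSNS} they required the same condition on $(\oin,\nin,|D_x|^{1/3}\nin)$. The sequel \cite{CWYZ} covers nonlinear sensitivities and does not lower the exponent. Remark 1.2 of \cite{CWY} asks for the optimal amplitude. We answer the following form of that question:
\begin{center}
\emph{How fast must $A$ grow with the size of the data in order to exclude blow-up?}
\end{center}

\subsection{Stability and collapse mechanisms}
The following heuristic suggests the answer. At a time $t\ge1/A$, shear and diffusion have spread a point mass over a box of size $At^{3/2}\times t^{1/2}$. Aggregation competes with this spreading when the density is of order $1/t$. Such a density on such a box has $\|n\|_{L^2}^2\approx A$, whatever $t$ is. Thus $\|n\|_{L^2}^2/A$ is critical at all these scales.

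To prove stability at this level we use a time-weighted hypocoercive energy, in the manner of H\'erau \cite{Her} and Villani \cite{Vil}. The obstruction is the term $\px\py c\,\py n$ in the equation for $\px n$, whose direct estimate loses a factor $At$. We show that $A\px\py c$ is, up to admissible errors, the material derivative of a logarithmic multiplier applied to $n$. It can therefore be absorbed into the vector field with which we differentiate. This is in the spirit of the modified vector fields used for the Vlasov--Poisson system \cite{Smu}.

To prove collapse we place two long thin layers so that the shear drives them towards each other. The usual second-moment argument is not suited to such elongated data. We use a two-particle functional of the type introduced by Bony \cite{Bony} in kinetic theory. The horizontal attraction is handled through the classical complex Burgers equation for the Stieltjes transform; see, for example, \cite{CC}.

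\subsection{Main results}
Write $\|\cdot\|=\|\cdot\|_{L^2(\R^2)}$ and
\[
\|f\|_{X_t}^2=\|f\|^2+t\|\py f\|^2+A^2t^3\|\px f\|^2.
\]
Throughout, $\alpha\ge0$ and $0\le\nin\in L^1\cap L^2$. For \eqref{PKSNS} we also assume that $u_{\rm in}\in H^1$ is divergence free.

\begin{Thm}\label{T1}
If
\[
A\ge2\cdot10^4\,\|\nin\|^2,
\]
then the solution of \eqref{PKS} is global, and $\|n(t)\|_{X_t}^2\le42\|\nin\|^2$ for all $t>0$. If $\alpha\ge\|\nin\|^2$, the solution is global for every $A$.
\end{Thm}

In the opposite direction, collapse occurs at each of the scales described above.

\begin{Thm}\label{T2}
There are a function $0\le\phi\in C_c^\infty(\R^2)$ and absolute constants $c_0,C_0>0$ with the following property. If $r>0$, $Ar^2\ge1$ and $\sqrt\alpha\,Ar^3\le c_0$, then the solution of \eqref{PKS} with
\begin{equation}\label{data}
\nin(x,y)=\frac1{r^2}\,\phi\Big(\frac x{Ar^3},\frac yr\Big)
\end{equation}
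blows up no later than $t=C_0r^2$. These data satisfy $\|\nin\|^2=\|\phi\|^2A$.
\end{Thm}

\begin{Cor}\label{C}
{\rm(i)} Let $m\ge0$ and $0\le\epsilon<\frac12$. Let $A_*(N)$ be the supremum of the amplitudes for which some solution of \eqref{PKS} with $\|\nin\|_{Y_{m,\epsilon}}\le N$ blows up in finite time. There is $c_1=c_1(\alpha,m,\epsilon)>0$ such that
\[
c_1N^2\le A_*(N)\le2\cdot10^4N^2\qquad\text{for all large }N.
\]
{\rm(ii)} Let $p'$ be the conjugate exponent of $p$. The solution of \eqref{PKS} is global if
\[
A\ge C_p\|\nin\|_{L^p}^{p'}\quad(1<p<2),\qquad\text{or}\qquad A\ge2\cdot10^4M^{2-p'}\|\nin\|_{L^p}^{p'}\quad(2\le p\le\infty).
\]
Both conditions are sharp up to the constant. The second remains so for each fixed $M\ge\|\phi\|_{L^1}$.
\end{Cor}

For the coupled system we have the following result.

\begin{Thm}\label{T3}
{\rm(i)} If
\[
A\ge10^6\big(1+\|\nin\|^2+\|\oin\|^2\big),
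\]
then the solution of \eqref{PKSNS} is global, and for all $t>0$
\begin{equation}\label{stab}
\|n(t)\|_{X_t}^2+\|\omega(t)\|_{X_t}^2\le42\big(\|\nin\|^2+\|\oin\|^2\big).
\end{equation}
{\rm(ii)} There is an absolute $c_2>0$ such that, for every $A\ge\alpha/c_0^2$, some smooth solution of \eqref{PKSNS} with $u_{\rm in}=0$ and $\|\nin\|^2=\|\phi\|^2A$ satisfies $\sup_t\|n(t)\|\ge c_2A$. Hence no subquadratic condition on $\|\nin\|$ implies \eqref{stab}, even with a larger constant.
\end{Thm}

\begin{Rem}
These theorems cover all nonnegative data admitted by the numerical conditions of \cite{CWY}. There, $\Lambda=2{,}058{,}614$ in \eqref{old} when $\alpha=0$, and the constants for \eqref{PKSNS} exceed $10^6$. For $\alpha>0$ the numerical value of $\Lambda$ is at least $389256\,\alpha^{-1/2}$. So either $\alpha\ge\|\nin\|^2$, or \eqref{old} gives $A>389256\|\nin\|^2$. We need no horizontal regularity, no low-frequency weight and no $L^\infty$ bound.
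\end{Rem}

\begin{Rem}
The numerical constants are not optimized. For \eqref{PKSNS}, Theorem \ref{T3}(ii) gives norm inflation only; we do not prove finite-time blow-up for that system.
\end{Rem}

\subsection{Notations and outline}
We write $z=(x,y)$, $\zeta=(k,\xi)$ and $\hat f(\zeta)=(2\pi)^{-1}\int fe^{-iz\cdot\zeta}dz$. The $L^2$ inner product is $(f|g)$. The Wiener norm $\|f\|_\cW=(2\pi)^{-1}\|\hat f\|_{L^1}$ dominates $\|f\|_{L^\infty}$. The letter $C$ denotes absolute constants.

Section \ref{S2} reduces the theorems to three propositions, which are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Appendix \ref{App} contains the elementary inequalities that we use.

\section{Preliminaries and proofs of the main theorems}\label{S2}

\subsection{Local solutions}
We use the standard local theory. There is a unique maximal mild solution with $n\in C([0,T^*);L^1\cap L^2)$ and $u\in C([0,T^*);H^1)$. It has the following properties.
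\begin{itemize}
\item The density is nonnegative, its mass is conserved, and $\nabla n,\nabla\omega\in L^2_{\rm loc}([0,T^*);L^2)$.
\item Both $n$ and $u$ are continuous in every $H^s$ for $t>0$, and up to $t=0$ for $C_c^\infty$ data.
\item If $T^*<\infty$, then $\|n(t)\|$ is unbounded as $t\to T^*$.
\end{itemize}
The shear does not affect the usual construction. Indeed, $e^{t(\Delta-Ay\px)}$ is a Gaussian convolution composed with an area-preserving linear map, so on bounded time intervals it obeys the $L^p$--$L^q$ estimates of the heat semigroup. The contraction closes because $\|\nabla c\|_{L^4}\le C\|n\|_{L^{4/3}}$ and $\|u\|_{L^4}\le C\|u\|_{H^1}$. The continuation criterion then follows from
\begin{equation}\label{fluid}
\frac d{dt}\|u\|\le A\|u\|+\|n\|,\qquad \frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le\|n\|^2.
\end{equation}
The energy identities below are justified in the variables $(x-Aty,y)$, where the unbounded coefficient disappears.

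\subsection{Construction of the multipliers}
We treat both systems together, with the convention $u=\omega=0$ for \eqref{PKS}. Put
\[
b=\nabla c+u,\qquad \cT=\pt+Ay\px+b\cdot\nabla-\Delta,\qquad Y=\py n,\qquad Z=At\px n,
\]
and $\lambda=t\|n\|_\cW$, $\tilde\lambda=t\|\omega\|_\cW$. Note that $|\zeta||\hat b|\le|\hat n|+|\hat\omega|$. Define the multiplier $\cH$ and the corrector $\eta$ by
\[
\cH(t,\zeta)=\frac12\log\Big(1+\frac1{t(\alpha+|\zeta|^2)}\Big)=\frac12\int_0^{1/t}\frac{ds}{s+\alpha+|\zeta|^2},\qquad \eta=t\cH n.
\]
The second formula shows that $\cH$ has a positive kernel, so $\eta\ge0$.

\begin{Lem}\label{Leta}
We have
\begin{gather}
\max\{\|\eta\|_\cW,\ t^{1/2}\|\nabla\eta\|_\cW\}\le t^{3/4}\|n\|^{1/2}\|\px n\|^{1/2},\label{eta1}\\
t\cT\eta=\eta-At^2\px\py c+R_1+R_2,\label{eta2}
\end{gather}
where
\begin{equation}\label{eta3}
\|R_1\|\le\tfrac12t^{3/2}\|Z\|,\quad \|\py R_1\|\le t\|Z\|,\quad \|R_2\|_{L^\infty}\le\tfrac12\lambda+(\lambda+\tilde\lambda)(\lambda+\|\eta\|_\cW).
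\end{equation}
\end{Lem}

\begin{proof}
Using $\log(1+s)\le s/\sqrt{1+s}$ for the second bound, we have
\[
\cH\le\tfrac12\log\big(1+(t\xi^2)^{-1}\big),\qquad t^{1/2}|\zeta|\cH\le\tfrac12(1+t\xi^2)^{-1/2}.
\]
The squared $L^2_\xi$ norms of the right sides are $2\pi t^{-1/2}\log2$ and $\frac\pi4t^{-1/2}$. Both are less than $2\pi t^{-1/2}$, so \eqref{A3} gives \eqref{eta1}.

The commutator $[y\px,\cH]$ has symbol
\[
-k\partial_\xi\cH=\frac{k\xi}{\alpha+|\zeta|^2}-\frac{tk\xi}{1+t(\alpha+|\zeta|^2)}.
\]
Since $(\pt+Ay\px-\Delta)n=-\nabla\cdot(bn)$, we obtain \eqref{eta2} with
\[
R_1=t^2\big(1+t(\alpha-\Delta)\big)^{-1}\py Z,\qquad R_2=t^2(\pt\cH)n+t^2\big[b\cdot\nabla\cH n-\cH\nabla\cdot(bn)\big].
\]
The bounds on $R_1$ follow from its symbol. The first part of $R_2$ is at most $\lambda/2$ because $|\pt\cH|\le1/(2t)$.

For the second part, note that $\cH$ is radial and $0\le-\zeta\cdot\nabla_\zeta\cH\le1$. If $|\zeta'|\le|\zeta|$, then
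\[
0\le|\zeta'|\big(\cH(\zeta')-\cH(\zeta)\big)\le|\zeta'|\log(|\zeta|/|\zeta'|)\le|\zeta-\zeta'|.
\]
Hence, for all nonzero $\zeta,\zeta'$,
\[
|\zeta\cH(\zeta)-\zeta'\cH(\zeta')|\le|\zeta-\zeta'|\big(1+\min\{\cH(\zeta),\cH(\zeta')\}\big).
\]
The Fourier transform of the bracket in $R_2$ at $\zeta'$ is
\[
\frac i{2\pi}\int\hat b(\zeta'-\zeta)\cdot\big(\zeta\cH(\zeta)-\zeta'\cH(\zeta')\big)\hat n(\zeta)\,d\zeta.
\]
The bracket therefore has Wiener norm at most $(\|n\|_\cW+\|\omega\|_\cW)(\|n\|_\cW+\|\cH n\|_\cW)$.
\end{proof}

For the vorticity we use the inviscid damping multiplier, as in \cite{CWY}:
\[
\cM(\zeta)=\arctan(\xi/k)+\pi/2\in[0,\pi],\qquad \cR(\zeta)=|k|/|\zeta|,\qquad k\partial_\xi\cM=\cR^2.
\]
With $\cT_0=\pt+Ay\px+u\cdot\nabla-\Delta$, Plancherel's identity gives
\begin{equation}\label{Mid}
\frac d{dt}(\cM f|f)+A\|\cR f\|^2\le2(\cT_0f|\cM f)-2(u\cdot\nabla f|\cM f).
\end{equation}

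\subsection{Bootstrap argument}
Define the corrected derivative of $n$ and the derivatives of $\omega$ by
\[
G=Z+(2-\eta)Y,\qquad \tilde Y=\py\omega,\qquad\tilde Z=At\px\omega,\qquad\tilde G=\tilde Z+2\tilde Y.
\]
Set
\[
g^2=\|G\|^2+2\|Y\|^2,\qquad g_1^2=t\big(\|\nabla G\|^2+2\|\nabla Y\|^2\big),
\]
and define $\tilde g,\tilde g_1$ in the same way from $\tilde G,\tilde Y$. The energies and dissipations are
\begin{align*}
E&=6\int\Big(n^2+\frac{n^2}{1+3tn}\Big)dz+tg^2,\\
\cF&=12\|\px n\|^2+g^2+2g_1^2,\\
\tilde E&=6\|\omega\|^2+t\tilde g^2+\tfrac1{64}\big[(\cM\omega|\omega)+t(\cM\tilde Z|\tilde Z)\big],\\
\tilde\cF&=12\|\px\omega\|^2+\tilde g^2+2\tilde g_1^2+\tfrac A{64}\big[\|\cR\omega\|^2+t\|\cR\tilde Z\|^2\big].
\end{align*}
Finally, let
\[
\cE=E+\tilde E,\qquad S=(\cF+\tilde\cF)^{1/2},\qquad\delta=(\cE/A)^{1/2}.
\]

\begin{Prop}\label{P1}
For \eqref{PKS}, at any time $t\in(0,T^*)$ at which $\delta\le1/40$, we have $\cE'\le0$ and $\|n\|_{X_t}^2\le\frac72\cE$.
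\end{Prop}

\begin{Prop}\label{P2}
For \eqref{PKSNS} with $A\ge10^6$, at any time $t\in(0,T^*)$ at which $\delta\le1/250$, we have $\cE'\le0$ and $\|n\|_{X_t}^2+\|\omega\|_{X_t}^2\le\frac72\cE$.
\end{Prop}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}(i)]
Since $\nabla n$ and $\nabla\omega$ are square integrable near $t=0$, there are times $t_j\to0$ along which $t(\|\nabla n\|^2+\|\nabla\omega\|^2)\to0$. By \eqref{eta1}, also $\|\eta(t_j)\|_{L^\infty}\to0$. Thus
\[
\limsup_j\cE(t_j)\le\cE_0:=12\big(\|\nin\|^2+\|\oin\|^2\big).
\]
The hypotheses give $\cE_0<A/40^2$ in Theorem \ref{T1} and $\cE_0<A/250^2$ in Theorem \ref{T3}(i). By continuity and the two propositions, $\cE\le\cE_0$ on $(0,T^*)$. This gives the stated estimates, and hence $T^*=\infty$.

Now let $\alpha\ge\|\nin\|^2>0$. By \eqref{A1} and $|\zeta|/(\alpha+|\zeta|^2)\le1/(2\sqrt\alpha)$,
\[
\frac12\frac d{dt}\|n\|^2+\|\nabla n\|^2\le\|n\|_{L^4}\|\nabla c\|_{L^4}\|\nabla n\|\le\frac{\|n\|}{2\sqrt\alpha}\|\nabla n\|^2.
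\]
So $\|n\|$ does not increase, and again $T^*=\infty$.
\end{proof}

\subsection{Rescaling of the collapse problem}
Let $K(z)=-z/|z|^2$. For $\nu>0$ and a bounded vector field $e$, consider
\begin{equation}\label{rho}
\pt\rho+y\px\rho+\nabla\cdot\big(\rho\,(K*\rho+e)\big)=\nu\Delta\rho,\qquad\vartheta(t):=\nu+\|e(t)\|_{L^\infty}.
\end{equation}
Fix $0\le\psi\in C_c^\infty((1,2))$ with $\int\psi=1$, and put $\rho_0(x,y)=\frac12[\psi(x)\psi(-y)+\psi(-x)\psi(y)]$.

\begin{Prop}\label{P3}
There is an absolute constant $h\in(0,1)$ with the following property. Let $L\ge1$, $T=20L/h$ and $\int_0^T\vartheta\,dt\le3h^2$. Then no smooth bounded probability density solves \eqref{rho} on $[0,T]$ with $\rho(0,z)=(Lh)^{-1}\rho_0(x/L,y/h)$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $B=(20/h^3)^{1/2}$, $c_0=B^{-3}$, $C_0=20/h$ and
\[
\phi(x,y)=\frac{2\pi}h\rho_0\Big(\frac xB,\frac y{Bh}\Big).
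\]
Let $n$ have the data \eqref{data}. Set $L=Ar^2$, $\ell=Br$ and $\rho(t,z)=(2\pi A)^{-1}n(t/A,\ell z)$. Then $\rho(0)$ is as in Proposition \ref{P3}, and $T/A=C_0r^2$.

The kernel of $n\mapsto\nabla c$ is $(2\pi)^{-1}K(z)\gamma(\sqrt\alpha|z|)$. Here $\gamma(0)=1$ and, by the integral formula for the modified Bessel function of order one,
\[
\gamma(s)=s\int_0^\infty e^{-s\cosh\tau}\cosh\tau\,d\tau\in[e^{-s},1].
\]
The two bounds follow on replacing one $\cosh\tau$ by $\sinh\tau$. So $\rho$ solves \eqref{rho} with $\nu=(A\ell^2)^{-1}$ and $|e|\le\sqrt\alpha\,\ell$. Moreover,
\[
\nu T=h^2,\qquad\sqrt\alpha\,\ell T=h^2B^3\sqrt\alpha\,Ar^3\le h^2.
\]
Proposition \ref{P3} gives $T^*\le C_0r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Take \eqref{data} with $r=A^{-1/2}$, and $u_{\rm in}=0$. Suppose that $\|n\|\le c_2A$ on $[0,T^*)$. Then $T^*=\infty$. On $[0,C_0/A]$, \eqref{fluid} gives $\|u\|\le Cc_2$ and $\int\|\nabla\omega\|^2dt\le Cc_2^2A$. Rescale as in the preceding proof. By Agmon's inequality, the velocity $u$ adds to $\int_0^T\vartheta\,dt$ at most
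\[
\frac1\ell\int_0^{C_0/A}\|u\|_{L^\infty}dt\le CA^{1/2}\int_0^{C_0/A}\|u\|^{1/2}\|\nabla\omega\|^{1/2}dt\le Cc_2.
\]
For small $c_2$ this is at most $h^2$, which contradicts Proposition \ref{P3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(i) The upper bound follows from Theorem \ref{T1}. For the lower bound, let $L_0=c_0/\sqrt{1+\alpha}$, $A\ge L_0^{-2}$ and $r=(L_0/A)^{1/3}$. Then Theorem \ref{T2} applies. The weight in $Y_{m,\epsilon}$ acts only on $x$, so
\[
\|\nin\|_{Y_{m,\epsilon}}^2=AL_0^{-1}\|\phi(\cdot/L_0,\cdot)\|_{Y_{m,\epsilon}}^2=:A/c_1.
\]
The norm is finite because $\epsilon<\frac12$. Now take $A=c_1N^2$.

(ii) For $p\ge2$, use $\|\nin\|^2\le M^{2-p'}\|\nin\|_{L^p}^{p'}$. For $1<p\le2$, put $a(t)=\int n^p$. The $L^p$ energy estimate and the Gagliardo--Nirenberg inequality $\int n^{p+1}\le C_pa\|\nabla n^{p/2}\|^{2/p}$ give
\[
a'+\int n^{p+1}\le C_pa^{p'}.
\]
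Let $t_0=c_pa(0)^{1-p'}$ with $c_p$ small. On $[0,\min\{t_0,T^*\})$ we get $a\le2a(0)$ and $\iint n^{p+1}\le2a(0)$. H\"older's inequality yields
\[
\iint n^2\le\Big(\iint n^p\Big)^{p-1}\Big(\iint n^{p+1}\Big)^{2-p}\le2c_p^{p-1}.
\]
Since $\frac d{dt}\|n\|^2\le C\|n\|^4$, it follows that $T^*>t_0$. At some time in $[0,t_0]$ we have $\|n\|^2\le2c_p^{p-1}/t_0=2c_p^{p-2}\|\nin\|_{L^p}^{p'}$. Apply Theorem \ref{T1} from that time.

For sharpness, the data \eqref{data} have $M=Ar^2\|\phi\|_{L^1}$ and $M^{2-p'}\|\nin\|_{L^p}^{p'}=C(p,\phi)A$. Fix any value $Ar^2\ge1$. Then Theorem \ref{T2} applies for all large $A$.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{S3}
The two lemmas of this section hold for both systems, at any time $t>0$ at which $\delta\le1/40$.

\subsection{Consequences of the energy bound}
Let $g_*=\max\{g,\tilde g\}$. The definitions give
\begin{equation}\label{b0}
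\|n\|^2,\|\omega\|^2\le\tfrac16A\delta^2,\qquad tg_*^2\le A\delta^2,\qquad g_*\le S,\qquad\|\nabla n\|,\|\nabla\omega\|\le S/\sqrt2.
\end{equation}

\begin{Lem}\label{Lb}
We have $\|\eta\|_\cW\le\delta$, $t^{1/2}\|\nabla\eta\|_\cW\le\delta$, and
\begin{gather}
\|Z\|\le\sqrt3\,g,\qquad t^{1/2}\|\nabla Z\|\le\sqrt2\,S,\qquad\|n\|_{X_t}^2\le\tfrac72E,\label{b1}\\
\lambda g_*\le1.2\,\delta S,\label{b2}\\
\|fY\|\le A^{-1/2}t^{-3/4}S\,\|f\|^{1/2}\|\py f\|^{1/2}\qquad(f\in H^1).\label{b3}
\end{gather}
The estimates \eqref{b1}--\eqref{b3} also hold with $\omega,\tilde Y,\tilde Z,\tilde g,\tilde E,\tilde\lambda$ in place of $n,Y,Z,g,E,\lambda$.
\end{Lem}

\begin{proof}
Let $\Theta=\max\{1,\frac12\|\eta\|_{L^\infty}\}$. Since $\eta\ge0$, we have $\|Z\|\le\Theta(\|G\|+2\|Y\|)\le\sqrt3\,\Theta g$. The square of the right side of \eqref{eta1} is therefore
\[
A^{-1}t^{1/2}\|n\|\|Z\|\le\Theta\delta^2.
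\]
This forces $\Theta=1$, and proves the bounds on $\eta$, $\nabla\eta$ and $Z$. The rest of \eqref{b1} follows from
\[
t^{1/2}\|\nabla Z\|\le\sqrt3\,g_1+\delta g\le\sqrt2\,S,\qquad\|n\|_{X_t}^2\le\|n\|^2+\tfrac72tg^2.
\]
Next, \eqref{A2} with $a_1=At^{3/2}$ and $a_2=t^{1/2}$ gives
\[
\lambda^2\le\frac{\|n\|_{X_t}^2+t^2\|\py Z\|^2}{4A}\le\frac78\delta^2+\frac{tS^2}{2A}.
\]
By \eqref{b0}, $\lambda^2g_*^2\le\frac{11}8\delta^2S^2$, which implies \eqref{b2}. Finally, \eqref{b3} follows from \eqref{A1} and
\[
\|Y\|\|\px Y\|=(At)^{-1}\|Y\|\|\py Z\|\le A^{-1}t^{-3/2}S^2.
\]
The proof for $\omega$ is the same, without the corrector.
\end{proof}

\subsection{Estimate of $n$}

\begin{Lem}\label{Ln}
It holds that
\[
E'+\cF\le37\delta S^2+7\tilde\lambda gS+2At^2g\,\|Y\px u_2\|.
\]
\end{Lem}

\begin{proof}
Put $d=-\Delta c=n-\alpha c$. Then $d\le n$, $|\hat d|\le|\hat n|$, $\nabla\cdot b=-d$ and $\cT n=nd$.

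\smallskip
\underline{\bf Step I: The undifferentiated term.} Let $\beta(t,n)=n^2+n^2/(1+3tn)$. Then $\beta_{nn}\ge2$, $n\beta_n-\beta\ge0$, and
\[
\beta_t+n(n\beta_n-\beta)=n^3\Big(1-\frac2{(1+3tn)^2}\Big)\le\frac32tn^4.
\]
Here we used that the concave function $1-2(1+s)^{-2}$ lies below $s/2$, its tangent at $s=1$. Hence
\begin{equation}\label{beta}
\frac d{dt}\int\beta=\int\big[\beta_t+(n\beta_n-\beta)d-\beta_{nn}|\nabla n|^2\big]\le\frac32t\|n\|_{L^4}^4-2\|\nabla n\|^2.
\end{equation}

\underline{\bf Step II: The cancellation.} Differentiating $\cT n=nd$ gives
\[
t\cT Y=-Z+N_1,\qquad t\cT Z=Z-At^2(\px\py c+\px u_2)Y+N_2,
\]
where
\[
N_1=t\py(nd)-t\,\py b\cdot\nabla n,\qquad N_2=At^2\px(nd)-t(\px b_1)Z.
\]
By the product rule,
\[
t\cT G=t\cT Z+(2-\eta)\,t\cT Y-Y\,t\cT\eta+2t\nabla\eta\cdot\nabla Y.
\]
When \eqref{eta2} is inserted, the two terms containing $At^2\px\py c$ cancel. We obtain
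\[
t\cT Y=2Y-G+f_1,\qquad t\cT G=2Y-G+f_2,
\]
with $f_1=N_1-\eta Y$ and
\[
f_2=\eta(Z-2Y)+2t\nabla\eta\cdot\nabla Y+N_2+(2-\eta)N_1-(R_1+R_2)Y-At^2Y\px u_2.
\]
Apply the identity
\[
\frac d{dt}\big(t\|f\|^2\big)=\|f\|^2+2(t\cT f|f)-2t\|\nabla f\|^2-t\int d\,f^2
\]
to $G$ and $Y$. Since $g^2+(2Y-G|2G+4Y)=12\|Y\|^2-g^2$, adding six times \eqref{beta} gives
\begin{equation}\label{En}
E'+\cF\le2(f_2|G)+4(f_1|Y)+\lambda g^2+9t\|n\|_{L^4}^4.
\end{equation}

\underline{\bf Step III: The error terms.} We use \eqref{b0} and Lemma \ref{Lb} throughout.

$\bullet$ \emph{Terms with $\eta$ or $\nabla\eta$ as a factor.} The term $-4(\eta Y|Y)$ is nonpositive, and
\[
2\big(\eta(Z-2Y)+2t\nabla\eta\cdot\nabla Y\,\big|\,G\big)\le2(\sqrt3+\sqrt2)\delta g^2+2\sqrt2\,\delta gg_1\le7.3\,\delta S^2.
\]

$\bullet$ \emph{Terms with $N_1,N_2$.} By the Cauchy--Schwarz inequality,
\begin{align*}
\|N_1\|&\le\lambda(\|\px n\|+3\|Y\|)+\tilde\lambda\|\nabla n\|\le(2.15\lambda+0.71\tilde\lambda)S,\\
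\|N_2\|&\le(3\lambda+\tilde\lambda)\|Z\|\le(5.2\lambda+1.74\tilde\lambda)S.
\end{align*}
Also $4(\|G\|+\|Y\|)\le4.9g$. Together with $\lambda g^2$, these terms contribute at most
\[
4.9g\|N_1\|+2g\|N_2\|+\lambda g^2\le(22\lambda+7\tilde\lambda)gS\le26.4\,\delta S^2+7\tilde\lambda gS.
\]

$\bullet$ \emph{Terms with $R_1,R_2$.} By \eqref{eta3}, \eqref{b3} and \eqref{b2},
\[
\|R_1Y\|\le(2A)^{-1/2}t^{1/2}\|Z\|S\le\sqrt{3/2}\,\delta S,\qquad\|R_2\|_{L^\infty}g^2\le(0.6\delta+2.4\cdot2.2\,\delta^2)S^2.
\]
Since $2\|G\|\|Y\|\le g^2$ and $\delta\le1/40$, these terms contribute at most $3.2\,\delta S^2$.

$\bullet$ \emph{The quartic term.} By \eqref{A1},
\[
9t\|n\|_{L^4}^4\le9A^{-1}\|n\|^2\|Z\|\|Y\|\le2\delta^2S^2\le0.1\,\delta S^2.
\]

The only remaining term in \eqref{En} is the one with $\px u_2$. Since $7.3+26.4+3.2+0.1=37$, the lemma follows.
\end{proof}

\subsection{Closing the energy}
\begin{proof}[Proof of Proposition \ref{P1}]
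For \eqref{PKS} we have $u=0$, $\tilde\lambda=0$, $\cE=E$ and $S^2=\cF$. Lemma \ref{Ln} gives $\cE'\le(37\delta-1)S^2\le0$. The bound on $\|n\|_{X_t}$ is part of \eqref{b1}.
\end{proof}

\section{Proof of Proposition \ref{P2}}\label{S4}

\subsection{A commutator estimate}
Although $\cM$ jumps across $k=0$, the transport term in \eqref{Mid} can be estimated without horizontal regularity.

\begin{Lem}\label{Lcomm}
For real $f\in H^1$,
\[
|(u\cdot\nabla f|\cM f)|\le2\|\cR\omega\|\|f\|\|\nabla f\|+2\|\cR f\|\big(\|\omega\|\|\nabla\omega\|\|f\|\|\nabla f\|\big)^{1/2}.
\]
\end{Lem}

\begin{proof}
Write $\zeta'=(k',\xi')$, $\theta=\zeta'-\zeta$ and $l=k'-k$. Since $u\cdot\nabla$ is skew-adjoint, the left side equals $\frac12|([\cM,u\cdot\nabla]f|f)|$. It is at most
\[
\frac1{4\pi}\iint\Sigma\,|\hat\omega(\theta)||\hat f(\zeta)||\hat f(\zeta')|\,d\zeta d\zeta',\qquad\Sigma=\frac{|\zeta\wedge\zeta'|\,|\cM(\zeta)-\cM(\zeta')|}{|\theta|^2}.
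\]

$\bullet$ Case 1: $kk'>0$. Then $\chi=|\cM(\zeta)-\cM(\zeta')|$ is the angle between $\zeta$ and $\zeta'$. If $\zeta_*$ is the shorter of these vectors, then
\[
|\theta|\ge2|\zeta_*|\sin\frac\chi2\ge\frac2\pi|\zeta_*|\chi,\qquad|\zeta\wedge\zeta'|=|\zeta_*\wedge\theta|\le|\zeta_*||\theta|\big(\cR(\theta)+\cR(\zeta_*)\big).
\]
Thus $\Sigma\le\frac\pi2(\cR(\theta)+\cR(\zeta)+\cR(\zeta'))$. Pass to the functions with Fourier transforms $|\hat\omega|$ and $|\hat f|$, and use Plancherel's identity, the $L^2$--$L^4$--$L^4$ H\"older inequality and \eqref{A1}. This region contributes at most
\[
\frac\pi4\|\cR\omega\|\|f\|\|\nabla f\|+\frac\pi2\|\cR f\|\big(\|\omega\|\|\nabla\omega\|\|f\|\|\nabla f\|\big)^{1/2}.
\]

$\bullet$ Case 2: $kk'<0$. Then $|l|=|k|+|k'|$, so $\Sigma\le\pi|l|(|\xi|+|\xi'|)/|\theta|^2$. Put
\[
\Omega(l)=\int\frac{|l||\hat\omega(l,s)|}{l^2+s^2}ds\le\Big(\frac\pi{|l|}\Big)^{1/2}\|\widehat{\cR\omega}(l,\cdot)\|_{L^2}.
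\]
For fixed $l$, the set of $k$ with $k(k+l)<0$ has length $|l|$. Therefore
\[
\iint_{kk'<0}\Omega(k'-k)^2dk\,dk'\le\pi\|\cR\omega\|^2.
\]
Apply Young's inequality in $(\xi,\xi')$ and the Cauchy--Schwarz inequality in $(k,k')$. This region contributes at most $\frac{\sqrt\pi}2\|\cR\omega\|\|f\|\|\py f\|$. Since $\frac\pi4+\frac{\sqrt\pi}2<2$, the lemma follows.
\end{proof}

\subsection{Estimate of $\omega$}
The definition of $\tilde\cF$ gives
\begin{equation}\label{R1}
\|\cR\omega\|^2+t\|\cR\tilde Z\|^2\le\frac{64S^2}A,\qquad t\|\cR\tilde Y\|^2\le t\|\px\omega\|^2=\frac{\|\px\omega\|\|\tilde Z\|}A\le\frac{S^2}{4A}.
\end{equation}
In particular, $\|\px u_2\|\|\py\px u_2\|\le\|\cR\omega\|\|\cR\px\omega\|\le32A^{-2}t^{-3/2}S^2$. If $\delta\le1/40$, then \eqref{b3} and \eqref{b0} yield
\begin{equation}\label{u2}
At^2g_*\max\big\{\|Y\px u_2\|,\|\tilde Y\px u_2\|\big\}\le6\delta S^2.
\end{equation}

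\begin{Lem}\label{Lw}
If $\delta\le1/40$, then $\tilde E'+\tilde\cF\le(0.45+27\delta+120A^{-1/2})S^2$.
\end{Lem}

\begin{proof}
We have $\cT_0\omega=-\px n$ and
\[
t\cT_0\tilde Y=-\tilde Z+\tilde N_1-t\px Y,\qquad t\cT_0\tilde Z=\tilde Z+\tilde N_2-t\px Z,
\]
where $\tilde N_1=-t\,\py u\cdot\nabla\omega$ and $\tilde N_2=-t(\px u_1)\tilde Z-At^2\tilde Y\px u_2$. Put
\[
\Phi_0=\Big(12+\frac\cM{32}\Big)\omega,\qquad\Phi_1=4(\tilde G+\tilde Y),\qquad\Phi_2=2\tilde G+\frac\cM{32}\tilde Z.
\]
The computation that led to \eqref{En}, together with \eqref{Mid}, gives $\tilde E'+\tilde\cF\le I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\tfrac3{64}(\cM\tilde Z|\tilde Z),\qquad I_2=(\tilde N_1|\Phi_1)+(\tilde N_2|\Phi_2),\\
I_3&=-\tfrac1{32}\big[(u\cdot\nabla\omega|\cM\omega)+t(u\cdot\nabla\tilde Z|\cM\tilde Z)\big],\\
I_4&=-(\px n|\Phi_0)-t(\px Y|\Phi_1)-t(\px Z|\Phi_2).
\end{align*}
First, $I_1\le\frac{9\pi}{64}\tilde g^2\le0.45S^2$. Next, $\|\Phi_1\|\le4.9\tilde g$ and $\|\Phi_2\|\le2.2\tilde g$, so \eqref{b2} and \eqref{u2} give
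\[
I_2\le(4.9\cdot0.71+2.2\cdot1.74)\tilde\lambda\tilde gS+2.2\cdot6\,\delta S^2\le22\delta S^2.
\]
Both $f=\omega$ and $f=t^{1/2}\tilde Z$ satisfy $\|f\|\le\sqrt{3A}\,\delta$, $\|\nabla f\|\le\sqrt2S$ and $\|\cR f\|\le8A^{-1/2}S$. By Lemma \ref{Lcomm}, $I_3\le2\sqrt6\,\delta S^2\le5\delta S^2$.

For the buoyancy term we use $|(\px f|\Phi)|\le\|\nabla f\|\|\cR\Phi\|$. By \eqref{R1},
\[
\|\cR\Phi_0\|\le97A^{-1/2}S,\qquad t^{1/2}\|\cR\Phi_1\|\le38A^{-1/2}S,\qquad t^{1/2}\|\cR\Phi_2\|\le19A^{-1/2}S.
\]
Moreover, $\|\nabla n\|\le S/\sqrt2$, $t^{1/2}\|\nabla Y\|\le S/2$ and $t^{1/2}\|\nabla Z\|\le\sqrt2S$. Hence $I_4\le120A^{-1/2}S^2$.
\end{proof}

\subsection{Closing the energy}
\begin{proof}[Proof of Proposition \ref{P2}]
Lemma \ref{Ln}, \eqref{b2} and \eqref{u2} give $E'+\cF\le58\delta S^2$. Adding Lemma \ref{Lw}, we find for $A\ge10^6$ and $\delta\le1/250$ that
\[
\cE'+S^2\le(0.45+85\delta+120A^{-1/2})S^2\le0.91S^2.
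\]
The bound on the $X_t$ norms is contained in Lemma \ref{Lb}.
\end{proof}

\section{Proof of Proposition \ref{P3}}\label{S5}
Suppose that such a solution exists for some $h\in(0,1)$ and $L\ge1$. All constants below are independent of $h,L,\nu,e$. The drift $K*\rho+e$ is bounded, so all moments of $\rho$ remain finite.

Integrals in the variables $z_1,z_2,z_3$ are taken against $\rho(t,z_1)dz_1$, $\rho(t,z_2)dz_2$, $\rho(t,z_3)dz_3$, and we omit these factors. We write $z_{ij}=z_i-z_j=(x_{ij},y_{ij})$ and
\[
s_{12}=\frac{y_{12}}{|z_{12}|},\qquad\kappa(x)=\frac1{1+x^2},\qquad\kappa_{ij}=\kappa(x_{ij}),\qquad f[x_1,x_2]=\frac{f(x_1)-f(x_2)}{x_{12}}.
\]
Symmetrizing the interaction in \eqref{rho} gives
\begin{equation}\label{weak}
\frac d{dt}\int\varphi\rho\,dz=\int(y\px\varphi+e\cdot\nabla\varphi+\nu\Delta\varphi)\rho\,dz-\frac12\iint\frac{(\nabla\varphi(z_1)-\nabla\varphi(z_2))\cdot z_{12}}{|z_{12}|^2}.
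\end{equation}

\subsection{Vertical dissipation}
Define $\cD(t)=\iint s_{12}^2(1+y_1^2+y_2^2)$.

\begin{Lem}\label{LD}
We have $\int_0^T\cD\,dt\le Ch^2$. At each time, $\int|y|\rho\,dz\le C$ and $\iint\kappa_{12}y_{12}^2\le2\cD$.
\end{Lem}

\begin{proof}
Take $\varphi=y^2+y^4$ in \eqref{weak} and put $I=\int\varphi\rho\,dz$. Since
\[
(\varphi'(y_1)-\varphi'(y_2))y_{12}\ge2y_{12}^2(1+y_1^2+y_2^2),
\]
we get $I'+\cD\le C\vartheta(1+I)$. Also $I(0)\le20h^2$, so Gr\"onwall's inequality gives the first two claims. The third follows from $\kappa_{12}y_{12}^2\le s_{12}^2(1+y_{12}^2)$.
\end{proof}

\subsection{The interaction functionals}
Let $\sigma=\int\rho\,dy$, $\mu=\arctan*\,\sigma$ and $\Psi(x)=\int_0^x\arctan s\,ds\ge0$. Define
\[
V=\frac12\iint\Psi(x_{12}),\qquad P=\frac12\iint y_{12}\arctan x_{12},\qquad Q=\frac12\iint\mu[x_1,x_2]=\frac12\iiint q,
\]
where
\[
q=\frac{\arctan x_{13}-\arctan x_{23}}{x_{12}}=\int_0^1\kappa\big(\tau x_{13}+(1-\tau)x_{23}\big)d\tau.
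\]
The function $q$ is positive, and all its derivatives are bounded.

For a polynomial functional $\Phi$ of $\sigma$ with first variation $\varphi(x)=\delta\Phi/\delta\sigma$, set
\[
\cL\Phi=-\frac12\iint\varphi'[x_1,x_2].
\]
The operator $\cL$ obeys the Leibniz rule. If $\varphi'$ and $\varphi''$ are bounded by $C$, then \eqref{weak} and $x_{12}^2/|z_{12}|^2=1-s_{12}^2$ give
\begin{equation}\label{marg}
\frac{d\Phi}{dt}=\int y\varphi'(x)\rho\,dz+\cL\Phi+O(\cD+\vartheta).
\end{equation}
This applies to $V$ and $Q$. For $V$ we have $\varphi'=\mu$, so
\begin{equation}\label{V}
V'=P-Q+O(\cD+\vartheta).
\end{equation}

The choice of the kernel $\arctan$ makes $\cL Q$ coercive. Put
\[
w(x_1)=\int\kappa_{12}\,\rho(z_2)dz_2,\qquad\tilde w(x_1)=\int x_{12}\kappa_{12}\,\rho(z_2)dz_2,\qquad\mathcal N=\int(w^2+\tilde w^2)^{3/2}\sigma\,dx.
\]

\begin{Lem}\label{LQ}
We have $\mathcal N\le C\cL Q$.
\end{Lem}

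\begin{proof}
Let $\Pi(x)=-\frac1\pi\operatorname{Im}(x+\frac i2)^{-1}$ be the Poisson kernel at height $\frac12$. Define
\[
F(x)=\int\frac{\sigma(x')\,dx'}{x+\frac i2-x'}=U-iW,\qquad\Gamma(x)=\int\arctan\big(2(x-x')\big)\sigma(x')\,dx',
\]
with $U,W$ real. Then $\Gamma'=W=\pi\Pi*\sigma$. The semigroup property of the Poisson kernel gives $\mu=\Pi*\Gamma$ and $\tilde w-iw=\Pi*F$.

For nonreal $Z_0$, the divided difference of $x'\mapsto(Z_0-x')^{-1}$ is $(Z_0-x_1)^{-1}(Z_0-x_2)^{-1}$. Using this identity and its $Z_0$-derivative at $Z_0=x+\frac i2$, we find
\begin{gather*}
Q=-\frac1{2\pi}\int\Gamma\operatorname{Im}F^2\,dx=\frac1\pi\int\Gamma UW\,dx,\\
\cL\Gamma=-\tfrac12\operatorname{Im}F^2=UW,\qquad\cL F=FF'.
\end{gather*}
Consequently $\cL(UW)=-\frac13(\operatorname{Im}F^3)'=(U^2W-\frac13W^3)'$. Since $\Gamma$ is bounded and $F\in H^1(\R)$, we may apply $\cL$ under the integral and integrate by parts:
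\[
\cL Q=\frac1\pi\int\Big[U^2W^2-W\Big(U^2W-\frac13W^3\Big)\Big]dx=\frac1{3\pi}\int W^4dx.
\]
Finally, $U$ is the Hilbert transform of $W$, so $\|U\|_{L^4}\le C\|W\|_{L^4}$ by M.~Riesz's theorem. Jensen's inequality gives
\[
\mathcal N=\int|\Pi*F|^3\sigma\,dx\le\frac1\pi\int|F|^3W\,dx\le C\int W^4dx.\qedhere
\]
\end{proof}

\begin{Lem}\label{LP}
We have $(P-Q)'\le C(\cD+\vartheta)$.
\end{Lem}

\begin{proof}
Put $\Xi=\kappa_{13}y_{13}-\kappa_{23}y_{23}$. The first variation of $P$ is
\[
\varphi(z)=\int(y-y_3)\arctan(x-x_3)\rho(z_3)dz_3,
\]
and $|\nabla\varphi|+|\Delta\varphi|\le C(1+|y|)$. By \eqref{weak},
\[
P'=\frac12\iint\kappa_{12}y_{12}^2-\frac12\iiint\frac{x_{12}(\Xi+qy_{12})}{|z_{12}|^2}+O(\vartheta).
\]
By \eqref{marg},
\[
Q'=\frac12\iiint\dot q+\cL Q+O(\cD+\vartheta),\qquad\dot q:=\sum_{i=1}^3y_i\partial_{x_i}q=\frac{\Xi-qy_{12}}{x_{12}}.
\]
Since $|\dot q|\le C\sum|y_i|$, Lemma \ref{LD} gives $\iiint s_{12}^2|\dot q|\le C\cD$. We may therefore replace $\dot q$ by $(1-s_{12}^2)\dot q=x_{12}(\Xi-qy_{12})/|z_{12}|^2$. The terms containing $qy_{12}$ then cancel in the difference, and
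\begin{equation}\label{PQ}
(P-Q)'=-J-\cL Q+O(\cD+\vartheta),\qquad J=\iiint\frac{x_{12}}{|z_{12}|^2}\,\Xi.
\end{equation}
Split $J=J_1+J_2+J_3$ according to the identity
\[
\frac{x_{12}}{|z_{12}|^2}=x_{12}\kappa_{12}+\kappa_{12}\frac{x_{12}}{|z_{12}|^2}-x_{12}\kappa_{12}s_{12}^2.
\]

$\bullet$ By antisymmetry in $z_1,z_2$, we have $J_1=2\iint\tilde w(x_1)\kappa_{13}y_{13}$. Hence
\[
|J_1|\le2\Big(\iint\kappa_{13}y_{13}^2\Big)^{1/2}\Big(\int\tilde w^2w\,\sigma\,dx\Big)^{1/2}\le C\sqrt{\cD\mathcal N}.
\]

$\bullet$ Suppose $\kappa_{13}\ge\kappa_{23}$, and write $\Xi=\kappa_{23}y_{12}+(\kappa_{13}-\kappa_{23})y_{13}$. Since $|(\log\kappa)'|\le1$, we get $|\Xi|\le\kappa_{13}(|y_{12}|+|x_{12}||y_{13}|)$. The other case is symmetric. Thus
\begin{align*}
|J_2|&\le2\iiint\kappa_{12}\kappa_{13}\big(|s_{12}|+|y_{13}|\big)\\
&=2\iint w(x_1)\kappa_{12}\big(|s_{12}|+|y_{12}|\big)\le C\Big(\cD\int w^3\sigma\,dx\Big)^{1/2}\le C\sqrt{\cD\mathcal N}.
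\end{align*}

$\bullet$ Finally, $|J_3|\le\iiint s_{12}^2(|y_{13}|+|y_{23}|)\le C\cD$.

By Lemma \ref{LQ} and Young's inequality, $|J|\le\cL Q+C\cD$. Inserting this in \eqref{PQ} proves the lemma.
\end{proof}

\subsection{Closing the virial argument}
\begin{proof}[Proof of Proposition \ref{P3}]
The initial density consists of two blocks of mass $\frac12$. Each is a product of a function of $x$ and a function of $y$, so pairs in the same block contribute nothing to $P(0)$. For pairs in different blocks, $|x_{12}|\ge2$, $|y_{12}|\ge2h$ and $x_{12}y_{12}<0$. For all pairs, $|x_{12}|\le4L$. Since $\arctan2>1$, we obtain
\[
P(0)\le-h/2,\qquad Q(0)\ge0,\qquad V(0)\le\pi L.
\]
By Lemmas \ref{LD} and \ref{LP}, $P-Q\le-h/2+Ch^2$ on $[0,T]$. Integrating \eqref{V} up to $T=20L/h$ gives
\[
0\le V(T)\le\pi L+\frac{20L}h\Big(-\frac h2+Ch^2\Big)+Ch^2\le L(\pi-10+Ch).
\]
This is impossible if $h$ is a sufficiently small absolute constant.
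\end{proof}

\appendix
\section{Some elementary inequalities}\label{App}

\begin{Lem}
Whenever the right sides are finite,
\begin{equation}\label{A1}
\|f_1f_2\|^2\le\|f_1\|\|\py f_1\|\|f_2\|\|\px f_2\|,\qquad\text{and hence}\qquad\|f\|_{L^4}^2\le\|f\|\|\nabla f\|.
\end{equation}
For $a_1,a_2>0$,
\begin{equation}\label{A2}
\|f\|_\cW^2\le\frac1{4a_1a_2}\big(\|f\|^2+a_1^2\|\px f\|^2+a_2^2\|\py f\|^2+a_1^2a_2^2\|\px\py f\|^2\big).
\end{equation}
If a multiplier satisfies $|\mathcal B(k,\xi)|\le B_0(\xi)$, then
\begin{equation}\label{A3}
\|\mathcal Bf\|_\cW^2\le\frac1{2\pi}\|B_0\|_{L^2(\R)}^2\|f\|\|\px f\|.
\end{equation}
\end{Lem}

\begin{proof}
For \eqref{A1}, multiply the bounds $|f_1|^2\le\int|f_1||\py f_1|\,dy$ and $|f_2|^2\le\int|f_2||\px f_2|\,dx$, and integrate. For \eqref{A2}, apply the Cauchy--Schwarz inequality with the weight $(1+a_1^2k^2)(1+a_2^2\xi^2)$, whose reciprocal has integral $\pi^2/(a_1a_2)$. In the same way,
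\[
\|\mathcal Bf\|_\cW^2\le\frac{\|B_0\|_{L^2}^2}{4\pi a_1}\big(\|f\|^2+a_1^2\|\px f\|^2\big).
\]
Optimizing in $a_1$ gives \eqref{A3}.
\end{proof}

\end{document}
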